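\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{example}[thrm]{Example}
\numberwithin{equation}{section}

\newcommand{\bV}{\mathbf{V}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\Preg}{P_{\mathrm{reg}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\spn}{span}
\allowdisplaybreaks

\keywords{Multiple zeta values, Witten zeta-functions, root systems,
partial fractions, Fourier coefficients}
\subjclass[2020]{Primary 11M32, Secondary 11B68}

\begin{document}

\title[The fundamental formula for zeta-functions of root sets]
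{A short proof of the fundamental formula for zeta-functions of root sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Komori, Matsumoto and Tsumura evaluated the Weyl group symmetrization of the
zeta-function of a root set by means of an explicit generating function, and
deduced formulas for multiple zeta values. We give a short, self-contained
proof of their theorem. One partial fraction identity shows that each Fourier
coefficient of the generating function is a product over the roots. Both the
holomorphy of the generating function and the evaluation can be read off from
this product. Convex polytopes, multidimensional residues and the previously
known case of the full root system are not needed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

Throughout, $\mathbb{N}=\{1,2,\ldots\}$ and
$\mathbb{N}_0=\mathbb{N}\cup\{0\}$, while $\mathbb{Z}$, $\mathbb{Q}$,
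$\mathbb{R}$ and $\mathbb{C}$ have their usual meanings.

Multiple zeta values are the values at positive integers of the Euler-Zagier
sum
\begin{equation}\label{EZ}
\zeta_r(s_1,\ldots,s_r)=\sum_{0<n_1<\cdots<n_r}n_1^{-s_1}\cdots n_r^{-s_r}.
\end{equation}
Komori, Matsumoto and Tsumura \cite{KMT} observed that \eqref{EZ} arises from
the zeta-function of the root system of type $C_r$ when the short roots are
given the exponent $0$. Their main theorem \cite[Theorem 3.9]{KMT} deals with
any irreducible root system $\Delta$ and exponents supported on a set
$\Delta^*$ of positive roots. It identifies a signed sum of zeta values over
the Weyl group with a Taylor coefficient of an explicit function
$F_{\Delta^*}(\bt,\by)$. This puts the result
$\zeta_r(2k,\ldots,2k)\in\mathbb{Q}\cdot\pi^{2kr}$ of Hoffman \cite{Hoff} and
Zagier \cite{Za} on the same footing as Witten's volume formula \cite{Wi}.

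The proof in \cite{KMT} starts from the case in which all positive roots
occur, and removes the unwanted ones by differential operators. Most of the
work lies in that initial case, which is quoted from \cite{KM5,KM3}. There the
sum is turned into a multiple integral of Bernoulli polynomials, and the
generating function is computed through the theory of convex polytopes. The
later extension to hyperplane arrangements \cite{KMT-Lat} also relies on
polytopes. Sums of the same kind were evaluated in another form, as iterated
residues, by Szenes \cite{Sz} and by Brion and Vergne \cite{BrV}.

In the present paper we work in the opposite direction. We take the finite
expression $F_{\Delta^*}$ as given and compute its Fourier coefficients in
$\by$. This requires only the integral of an exponential over $[0,1]$ and one
partial fraction identity. The coefficient at a weight $\lambda$ turns out to
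be an explicit integer times
\[
\prod_{\alpha\in\Delta^*}
\frac{t_\alpha}{t_\alpha-2\pi i\ip{\alpha^\vee}{\lambda}}
\]
(see Theorem \ref{T-Fourier}). The main theorem follows on expanding each
factor in a geometric series. All sets $\Delta^*$ are treated at once, and no
series has to be regularized or differentiated.

The individual tools are known. The partial fraction identity (Lemma
\ref{L-pf}) is Lagrange interpolation of the constant $1$ at the vertices of
an affine arrangement; see Chung and Yao \cite{CY} and Dyn and Ron \cite{DR}.
The Fourier expansion attached to a single basis is found in
\cite[Section 3]{BrV}. Closest to our method is the work of Boysal and Vergne
\cite{BoV}. They define multiple Bernoulli series by their Fourier
coefficients, prove piecewise polynomiality by partial fractions and
induction on the arrangement, and also treat affine arrangements. Fourier
series of one-sidedly continuous generating functions are used for cones in
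\cite{BBDKV}. Our contribution is the observation that, with an independent
variable for each root, the interpolation identity degenerates term by term
to the Fourier transform of $F_{\Delta^*}$, including its signs and its
restricted set of bases.

We fix notation in Section \ref{sec-2}, state the results in Section
\ref{sec-3}, and specialize them to multiple zeta values in Section
\ref{sec-4}. The whole proof of the main theorem is in Section \ref{sec-5}.
Section \ref{sec-6} supplies its two companions,
\cite[Theorems 3.7 and 3.10]{KMT}. No result of
\cite{KM5,KM3,KMT,KMT-Lat} is assumed.

\section{Root systems, root sets and their zeta-functions}\label{sec-2}

Our notation follows \cite{KMT}; for background see \cite{Hum}. Consider a
finite irreducible reduced root system $\Delta=\Delta_+\sqcup\Delta_-$ in a
Euclidean space $V$ of dimension $r$, with Weyl group $W$. The weight lattice
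$P$ is dual to the coroot lattice $Q^\vee$, and the coweight lattice $P^\vee$
is dual to the root lattice. With $\lambda_1,\ldots,\lambda_r$ the fundamental
weights, put
\[
P_{++}=\bigoplus_{j=1}^r\mathbb{N}\lambda_j,\qquad
\Preg=\{\lambda\in P\mid \ip{\alpha^\vee}{\lambda}\neq0
\text{ for all }\alpha\in\Delta\}.
\]
Since $W$ permutes the Weyl chambers simply transitively,
\begin{equation}\label{chambers}
\Preg=\bigsqcup_{w\in W}wP_{++}.
\end{equation}
For $\mathbf{s}=(s_\alpha)_{\alpha\in\Delta_+}$ and $\by\in V$, the
zeta-function of $\Delta$ is
\[
\zeta_r(\mathbf{s},\by;\Delta)=\sum_{\lambda\in P_{++}}
e^{2\pi i\ip{\by}{\lambda}}
\prod_{\alpha\in\Delta_+}\ip{\alpha^\vee}{\lambda}^{-s_\alpha}.
\]
The Weyl group acts on exponents by $(w\mathbf{s})_\alpha=s_{w^{-1}\alpha}$,
where $s_{-\alpha}=s_\alpha$.

A subset $\Delta^*\subset\Delta_+$ is a \emph{root set} if no $\lambda_j$ is
orthogonal to all of it. Its zeta-function is obtained by taking $s_\alpha=0$
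for $\alpha\notin\Delta^*$. In what follows $\Delta^*$ may be any non-empty
subset of $\Delta_+$. We number its complement and write
\[
A=\Delta_+\setminus\Delta^*=\{\nu_1,\ldots,\nu_N\},\qquad
A_j=\{\nu_1,\ldots,\nu_j\}\quad(0\leq j\leq N).
\]

\section{The fundamental formula and its companions}\label{sec-3}

This section contains the statements. The proofs are postponed to Sections
\ref{sec-5} and \ref{sec-6}.

Denote by $\sV$ the set of bases of $V$ contained in $\Delta_+$, and put
\[
\sV_A=\{\bV\in\sV\mid \nu_j\notin\spn(\bV\cap A_{j-1})
\text{ for }1\leq j\leq N\}.
\]
For $\bV\in\sV$, the coroots $\beta^\vee$ $(\beta\in\bV)$ generate a subgroup
$L_\bV$ of finite index in $Q^\vee$. Their dual basis is written
$(\mu^\bV_\beta)_{\beta\in\bV}$. Choose $\phi\in V$ orthogonal to none of the
$\mu^\bV_\beta$. With $\{x\}$ the fractional part of $x$, set
\[
\{\by\}_{\bV,\beta}=
\begin{cases}
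\{\ip{\by}{\mu^\bV_\beta}\}&(\ip{\phi}{\mu^\bV_\beta}>0),\\
1-\{-\ip{\by}{\mu^\bV_\beta}\}&(\ip{\phi}{\mu^\bV_\beta}<0).
\end{cases}
\]
Let $\fH$ be the set of $\by$ such that
$\ip{\by+q}{\mu^\bV_\beta}\in\mathbb{Z}$ for some $\bV\in\sV$, $\beta\in\bV$
and $q\in Q^\vee$. Equivalently, $\fH$ is the union of the
$Q^\vee$-translates of the hyperplanes spanned by coroots. This union is
locally finite, and none of its hyperplanes is parallel to $\phi$.

\begin{definition}[{\cite[Definition 3.6]{KMT}}]
For $\bt=(t_\alpha)_{\alpha\in\Delta^*}$ with $|t_\alpha|<2\pi$ and
$\by\in V$, put
\[
F_{\Delta^*}(\bt,\by)=\sum_{\bV\in\sV_A}C_\bV(\bt)\,E_\bV(\bt,\by),
\]
where
\begin{align}
C_\bV(\bt)&=(-1)^{|A\setminus\bV|}\prod_{\gamma\in\Delta^*\setminus\bV}
\frac{t_\gamma}{t_\gamma-\sum_{\beta\in\bV\setminus A}
t_\beta\ip{\gamma^\vee}{\mu^\bV_\beta}},\label{def-C}\\
E_\bV(\bt,\by)&=\frac{1}{|Q^\vee/L_\bV|}\sum_{q\in Q^\vee/L_\bV}\
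\prod_{\beta\in\bV\setminus A}
\frac{t_\beta\exp(t_\beta\{\by+q\}_{\bV,\beta})}{e^{t_\beta}-1}.\label{def-E}
\end{align}
\end{definition}

This function is meromorphic in $\bt$ and $Q^\vee$-periodic in $\by$. The
Fourier coefficients of a $Q^\vee$-periodic function $f$ are
\[
\widehat f(\lambda)=\int_{V/Q^\vee}f(\by)\,e^{-2\pi i\ip{\by}{\lambda}}\,d\by
\qquad(\lambda\in P),
\]
the torus having volume $1$. For $\lambda\in P$, let
$A(\lambda)=\{\nu\in A\mid\ip{\nu^\vee}{\lambda}=0\}$ and
\[
\varepsilon(\lambda)=
\sum_{\substack{\Delta^*\subset B\subset\Delta^*\cup A(\lambda)\\ \spn B=V}}
(-1)^{|\Delta_+\setminus B|}.
\]
If $\Delta^*$ spans $V$, the condition $\spn B=V$ is automatic, and so
\begin{equation}\label{eps}
\varepsilon(\lambda)=
\begin{cases}
(-1)^N&(A(\lambda)=\emptyset),\\
0&(A(\lambda)\neq\emptyset).
\end{cases}
\end{equation}

\begin{thrm}\label{T-Fourier}
{\rm (i)} For $\lambda\in P$ and any $\bt$ at which no denominator vanishes,
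\begin{equation}\label{Fourier}
\widehat F_{\Delta^*}(\bt,\lambda)=\varepsilon(\lambda)
\prod_{\alpha\in\Delta^*}
\frac{t_\alpha}{t_\alpha-2\pi i\ip{\alpha^\vee}{\lambda}}.
\end{equation}

{\rm (ii)} For every $\by\in V$, the function $F_{\Delta^*}(\bt,\by)$ is
holomorphic near $\bt=\mathbf{0}$.
\end{thrm}

By (ii) there is a Taylor expansion
\[
F_{\Delta^*}(\bt,\by)=\sum_{\bk\in\mathbb{N}_0^{\Delta^*}}
\mathcal{P}_{\Delta^*}(\bk,\by)
\prod_{\alpha\in\Delta^*}\frac{t_\alpha^{k_\alpha}}{k_\alpha!}.
\]
Whenever $\bk\in\mathbb{N}_0^{\Delta^*}$ is used as a vector indexed by
$\Delta_+$, we understand that $k_\alpha=0$ for $\alpha\in A$. The main
theorem is the following. It is stated in \cite{KMT} for $k_\alpha\geq2$
$(\alpha\in\Delta^*)$, but our proof allows $k_\alpha=1$ as well.

\begin{thrm}[{\cite[Theorem 3.9]{KMT}}]\label{T-main}
Let $\bk\in\mathbb{N}^{\Delta^*}$ and $\by\in V$. If each series on the
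left-hand side converges absolutely, then
\begin{multline}\label{main}
\sum_{w\in W}\Bigl(\prod_{\alpha\in\Delta_+\cap w\Delta_-}(-1)^{k_\alpha}\Bigr)
\zeta_r(w^{-1}\bk,w^{-1}\by;\Delta)\\
=(-1)^{|\Delta_+|}\,\mathcal{P}_{\Delta^*}(\bk,\by)
\prod_{\alpha\in\Delta^*}\frac{(2\pi i)^{k_\alpha}}{k_\alpha!}.
\end{multline}
\end{thrm}

The convergence hypothesis holds if $\Delta^*$ contains a basis on which
$k_\alpha\geq2$. Indeed, discarding the remaining factors shows that each
series is dominated by $\zeta(2)^r$.

\begin{example}
The mechanism behind \eqref{Fourier} is visible in type $A_2$, with $\Delta^*$
the set of simple roots $\alpha_1,\alpha_2$. Put
$b(t,y)=te^{t\{y\}}/(e^t-1)$. For
$\by=y_1\alpha_1^\vee+y_2\alpha_2^\vee\notin\fH$,
\[
F_{\Delta^*}(\bt,\by)=-b(t_1,y_1)b(t_2,y_2)
+\frac{t_2\,b(t_1,y_1-y_2)+t_1\,b(t_2,y_2-y_1)}{t_1+t_2}.
\]
At $\lambda=m\lambda_1+n\lambda_2$, the first term has Fourier coefficient
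$-t_1t_2/\bigl((t_1-2\pi im)(t_2-2\pi in)\bigr)$. The second term contributes
only when $m+n=0$. Its contribution is then
\[
\frac{t_1t_2}{t_1+t_2}\Bigl(\frac1{t_1-2\pi im}+\frac1{t_2+2\pi im}\Bigr)
=\frac{t_1t_2}{(t_1-2\pi im)(t_2+2\pi im)}.
\]
Thus the pole along $t_1+t_2=0$ disappears, and the weights on the wall
$m+n=0$ cancel out.
\end{example}

The first companion of Theorem \ref{T-main} is a volume formula.

\begin{thrm}[{\cite[Theorem 3.10]{KMT}}]\label{T-vol}
Suppose that $\Delta$ has two root lengths, and let $\Delta^*$ consist of all
positive roots of one length. Then $\Delta^*$ is a root set. For
$\bk=(k,\ldots,k)\in(2\mathbb{N})^{\Delta^*}$ and $\by\in P^\vee$,
\[
\zeta_r(\bk,\by;\Delta)=\frac{(-1)^{|\Delta_+|}}{|W|}\,
\mathcal{P}_{\Delta^*}(\bk,\by)\Bigl(\frac{(2\pi i)^k}{k!}\Bigr)^{|\Delta^*|}.
\]
\end{thrm}

The second relates $F_{\Delta^*}$ to $F_{\Delta_+}$. It plays no part in our
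proof of Theorem \ref{T-main}. Let $\partial_{\nu^\vee}$ be the derivative in
$\by$ along $\nu^\vee$, and put
\[
\fD_{\nu,m}=\frac1{m!}\frac{\partial^m}{\partial t_\nu^m}
\bigg|_{t_\nu=0}\partial_{\nu^\vee}^m\qquad(m=1,2).
\]

\begin{thrm}[{\cite[Theorem 3.7]{KMT}}]\label{T-diff}
For $\by\notin\fH$ and $m=1,2$,
\[
\fD_{\nu_N,m}\cdots\fD_{\nu_1,m}F_{\Delta_+}=F_{\Delta^*}.
\]
For every $\by\in V$, the value $F_{\Delta^*}(\bt,\by)$ equals
$\lim_{c\to0+}F_{\Delta^*}(\bt,\by+c\phi)$ and does not depend on the
numbering of $A$.
\end{thrm}

\section{Multiple zeta values and the root systems of types $C_r$ and $B_r$}
\label{sec-4}

We recall how \cite{KMT} passes from Theorem \ref{T-main} to multiple zeta
values. Let $e_1,\ldots,e_r$ be an orthonormal basis of $V$. In type $C_r$,
take for $\Delta^*$ the long positive roots, whose coroots are the $e_j$. As
$\lambda$ runs over $P_{++}$, the values of these coroots at $\lambda$ run
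over all strictly decreasing $r$-tuples of positive integers. This gives
\eqref{EZ}. In type $B_r$, take the short positive roots, whose coroots are
the $2e_j$. This gives the part $\zeta_r^\sharp$ of \eqref{EZ} in which all
the $n_j$ have the same parity.

In both cases $|\Delta_+|=r^2$ and $W$ is the group of signed permutations.
The $2^r$ sign changes fix the exponents. Hence \eqref{main} at
$\by=\mathbf{0}$ takes the following form.

\begin{cor}[{cf.\ \cite[Corollaries 4.1 and 6.1]{KMT}}]
Let $Z=\zeta_r$ in type $C_r$ and $Z=\zeta_r^\sharp$ in type $B_r$. For
$\bk=(k_1,\ldots,k_r)\in(2\mathbb{N})^r$,
\[
\sum_{\sigma\in\mathfrak{S}_r}Z(k_{\sigma(1)},\ldots,k_{\sigma(r)})
=\frac{(-1)^r}{2^r}\,\mathcal{P}_{\Delta^*}(\bk,\mathbf{0})
\prod_{j=1}^r\frac{(2\pi i)^{k_j}}{k_j!}
\in\mathbb{Q}\cdot\pi^{k_1+\cdots+k_r}.
\]
\end{cor}

To see the rationality, multiply $F_{\Delta^*}(\bt,\mathbf{0})$ by all the
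denominators in \eqref{def-C}. The result has rational Taylor coefficients.
Each homogeneous part of $F_{\Delta^*}(\bt,\mathbf{0})$ is therefore a
polynomial which is a quotient of polynomials over $\mathbb{Q}$, and so has
rational coefficients.

\section{Proof of the fundamental formula}\label{sec-5}

We prove Theorems \ref{T-Fourier} and \ref{T-main}. Take an independent
variable $t_\alpha$ for \emph{every} $\alpha\in\Delta_+$, and extend the inner
product bilinearly to $V\otimes\mathbb{C}$. For $x\in V\otimes\mathbb{C}$ and
$\bV\in\sV$, put
\[
\ell_\alpha(x)=t_\alpha-\ip{\alpha^\vee}{x},\qquad
u_\alpha(x)=\frac{t_\alpha}{\ell_\alpha(x)},\qquad
p_\bV=\sum_{\beta\in\bV}t_\beta\mu^\bV_\beta.
\]
Then $\ell_\beta(p_\bV)=0$ for $\beta\in\bV$. For $\gamma\notin\bV$, the
linear form $\ell_\gamma(p_\bV)$ is non-zero, since $t_\gamma$ occurs in it
with coefficient $1$.

\begin{lem}\label{L-pf}
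If $B\subset\Delta_+$ spans $V$, then, as rational functions,
\begin{equation}\label{pf}
\prod_{\alpha\in B}u_\alpha(x)=\sum_{\bV\in\sV,\ \bV\subset B}\
\prod_{\gamma\in B\setminus\bV}u_\gamma(p_\bV)\prod_{\beta\in\bV}u_\beta(x).
\end{equation}
\end{lem}

\begin{proof}
Write $\ell_B=\prod_{\alpha\in B}\ell_\alpha$. If $B$ is not a basis, take a
non-trivial relation $\sum_{\alpha\in B}c_\alpha\alpha^\vee=0$. Then
$\tau=\sum c_\alpha\ell_\alpha(x)=\sum c_\alpha t_\alpha$ is non-zero and free
of $x$, and
\[
\frac1{\ell_B}=\sum_{c_\alpha\neq0}\frac{c_\alpha}{\tau}\,
\frac1{\ell_{B\setminus\{\alpha\}}}.
\]
Each set $B\setminus\{\alpha\}$ here still spans $V$. By induction,
$1/\ell_B=\sum_{\bV\subset B}d_\bV/\ell_\bV$ with $d_\bV$ free of $x$; that
is, $1=\sum_{\bV\subset B}d_\bV\,\ell_{B\setminus\bV}(x)$. At $x=p_\bV$ all
terms but the one indexed by $\bV$ vanish, so
$d_\bV=1/\ell_{B\setminus\bV}(p_\bV)$. Multiplying the expansion of
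$1/\ell_B$ by $\prod_{\alpha\in B}t_\alpha$ gives \eqref{pf}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-Fourier} {\rm (i)}]
For $\nu\in A$, let $\delta_\nu=1$ if $\nu\in A(\lambda)$ and $\delta_\nu=0$
otherwise. The function $E_\bV$ is the average of the $Q^\vee$-translates of
an $L_\bV$-periodic function $g$, namely the term $q=0$ in \eqref{def-E}.
These translations preserve $e^{-2\pi i\ip{\by}{\lambda}}$, so
$\widehat E_\bV(\bt,\lambda)$ is the mean of
$g(\by)e^{-2\pi i\ip{\by}{\lambda}}$ over $V/L_\bV$. In the coordinates
$\by=\sum_{\beta\in\bV}y_\beta\beta^\vee$ $(0<y_\beta<1)$ we have
$\{\by\}_{\bV,\beta}=y_\beta$, and the variables separate. Since
\[
\int_0^1\frac{te^{ty}}{e^t-1}\,e^{-2\pi imy}\,dy=\frac{t}{t-2\pi im}
\qquad(m\in\mathbb{Z}),
\]
we obtain
\begin{equation}\label{E-hat}
\widehat E_\bV(\bt,\lambda)=\prod_{\beta\in\bV\setminus A}u_\beta(2\pi i\lambda)
\prod_{\beta\in\bV\cap A}\delta_\beta.
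\end{equation}

Now put $x=2\pi i\lambda$ in \eqref{pf}, multiply by
$(-1)^{|\Delta_+\setminus B|}$, and sum over all spanning sets
$B\supset\Delta^*$. For a fixed $\bV$, each $\nu\in A\setminus\bV$ either lies
in $B$ and contributes $u_\nu(p_\bV)$, or does not and contributes $-1$. Hence
\begin{multline}\label{summed}
\sum_{\substack{\Delta^*\subset B\subset\Delta_+\\ \spn B=V}}
(-1)^{|\Delta_+\setminus B|}\prod_{\alpha\in B}u_\alpha(2\pi i\lambda)\\
=\sum_{\bV\in\sV}\ \prod_{\nu\in A\setminus\bV}\bigl(u_\nu(p_\bV)-1\bigr)
\prod_{\gamma\in\Delta^*\setminus\bV}u_\gamma(p_\bV)
\prod_{\beta\in\bV}u_\beta(2\pi i\lambda).
\end{multline}
Let $t_{\nu_1}\to0$, then $t_{\nu_2}\to0$, and so on up to $t_{\nu_N}$. The
factors $u_\alpha(2\pi i\lambda)$ with $\alpha\in\Delta^*$ do not change. At
every step each other factor has a limit which is a rational function of the
remaining variables, as follows.
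\begin{enumerate}
\item[(a)] For $\nu\in A$, the factor $u_\nu(2\pi i\lambda)$ becomes
$\delta_\nu$.
\item[(b)] For $\gamma\in\Delta^*\setminus\bV$, the factor $u_\gamma(p_\bV)$
becomes the factor indexed by $\gamma$ in \eqref{def-C}.
\item[(c)] For $\nu_j\notin\bV$, the first $j-1$ steps turn
$u_{\nu_j}(p_\bV)-1$ into
\[
\frac{h}{t_{\nu_j}-h},\qquad
h=\sum_{\beta\in\bV\setminus A_{j-1}}t_\beta\ip{\nu_j^\vee}{\mu^\bV_\beta}.
\]
The numbers $\ip{\nu_j^\vee}{\mu^\bV_\beta}$ are the coordinates of
$\nu_j^\vee$ in the basis $(\beta^\vee)_{\beta\in\bV}$. So the form $h$ is
zero exactly when $\nu_j\in\spn(\bV\cap A_{j-1})$, and the factor is then $0$.
Otherwise it becomes $-1$ at the $j$-th step.
\end{enumerate}
For $\nu_j\in\bV$, the condition $\nu_j\notin\spn(\bV\cap A_{j-1})$ holds
automatically. Thus (c) removes precisely the bases outside $\sV_A$, and gives
the others the sign $(-1)^{|A\setminus\bV|}$. By (a), (b) and \eqref{E-hat},
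the right-hand side of \eqref{summed} therefore becomes
$\sum_{\bV\in\sV_A}C_\bV\widehat E_\bV=\widehat F_{\Delta^*}(\bt,\lambda)$.
By (a), the left-hand side becomes
$\varepsilon(\lambda)\prod_{\alpha\in\Delta^*}u_\alpha(2\pi i\lambda)$.
\end{proof}

To return from Fourier coefficients to values at every point, call
$f\colon V\to\mathbb{C}$ \emph{tame} if it is bounded, $Q^\vee$-periodic and
continuous off $\fH$, and if $f(\by)=\lim_{c\to0+}f(\by+c\phi)$ for all $\by$.
Tame functions form a vector space containing the continuous periodic
functions.

\begin{lem}\label{L-unique}
If $f$ is tame and $\widehat f=0$, then $f=0$ everywhere.
\end{lem}

\begin{proof}
An integrable function on a torus whose Fourier coefficients all vanish is
zero almost everywhere. By continuity, $f=0$ off $\fH$. For any $\by$ we have
$\by+c\phi\notin\fH$ for all small $c>0$, so $f(\by)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-Fourier} {\rm (ii)}]
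Number the variables $t_\alpha$ $(\alpha\in\Delta^*)$ as $t_1,\ldots,t_n$, and
let $\Omega$ be the product of the annuli $\eta^j<|t_j|<2\eta^j$. Fix
$\eta\in(0,1)$ so small that, on $\Omega$, the first non-zero term of each
denominator in \eqref{def-C} dominates the sum of the others. Then
$F_{\Delta^*}$ is holomorphic on $\Omega$, and has there an absolutely
convergent Laurent expansion
\[
F_{\Delta^*}(\bt,\by)=\sum_{\bk\in\mathbb{Z}^n}a_\bk(\by)\,\bt^\bk,
\]
whose coefficients are Cauchy integrals over a fixed product of circles in
$\Omega$.

These integrals show that $a_\bk$ is $Q^\vee$-periodic and is a continuous
function of the finitely many numbers $\{\by+q\}_{\bV,\beta}\in[0,1]$. Each of
these numbers is continuous in $\by$ off $\fH$, and is right-continuous in the
direction $\phi$ because $\{x\}$ is right-continuous. Hence $a_\bk$ is tame.
By Fubini's theorem, $\widehat a_\bk(\lambda)$ is the coefficient of $\bt^\bk$
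on the right-hand side of \eqref{Fourier}. For $|t|<2\pi$ we have
\begin{equation}\label{geom}
\frac{t}{t-2\pi im}=
\begin{cases}
1&(m=0),\\
-\sum_{k\geq1}(2\pi im)^{-k}\,t^k&(m\in\mathbb{Z}\setminus\{0\}).
\end{cases}
\end{equation}
No negative powers occur here. By Lemma \ref{L-unique}, $a_\bk=0$ whenever
$\bk$ has a negative entry. The Laurent series is thus a power series. It
converges on the polydisc $|t_j|<2\eta^j$ and extends $F_{\Delta^*}$
holomorphically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
For $\lambda\in P_{++}$ and $\alpha\in\Delta_+$, the integer
$\ip{\alpha^\vee}{w\lambda}=\ip{w^{-1}\alpha^\vee}{\lambda}$ is negative
exactly when $\alpha\in w\Delta_-$. Hence, by \eqref{chambers}, the left-hand
side of \eqref{main} is
\[
S(\by)=\sum_{\lambda\in\Preg}e^{2\pi i\ip{\by}{\lambda}}
\prod_{\alpha\in\Delta^*}\ip{\alpha^\vee}{\lambda}^{-k_\alpha}.
\]
This Fourier series converges absolutely, so $S$ is continuous on $V$.

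Absolute convergence also forces $\Delta^*$ to span $V$. Otherwise some
non-zero $\lambda'\in P$ is orthogonal to $\Delta^*$. For $\lambda\in\Preg$,
all but finitely many of the weights $\lambda+j\lambda'$ $(j\in\mathbb{Z})$
would then lie in $\Preg$ and give terms of the same non-zero modulus.

We may therefore use \eqref{eps}. As $k_\alpha\geq1$ on $\Delta^*$, formulas
\eqref{Fourier} and \eqref{geom} give $\widehat a_\bk(\lambda)=0$ for
$\lambda\notin\Preg$, and
\[
\widehat a_\bk(\lambda)=(-1)^{N+|\Delta^*|}\prod_{\alpha\in\Delta^*}
\bigl(2\pi i\ip{\alpha^\vee}{\lambda}\bigr)^{-k_\alpha}
\qquad(\lambda\in\Preg).
\]
So the tame functions $S$ and
$(-1)^{|\Delta_+|}a_\bk\prod_{\alpha\in\Delta^*}(2\pi i)^{k_\alpha}$ have the
same Fourier coefficients. By Lemma \ref{L-unique} they are equal. Since
$a_\bk(\by)=\mathcal{P}_{\Delta^*}(\bk,\by)/\prod_{\alpha\in\Delta^*}k_\alpha!$,
this is \eqref{main}.
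\end{proof}

\section{Proofs of Theorems \ref{T-vol} and \ref{T-diff}}\label{sec-6}

These two deductions are essentially those of \cite{KMT}, and are included for
completeness.

\begin{proof}[Proof of Theorem \ref{T-vol}]
The roots of one length form a $W$-stable set, and $W$ acts irreducibly on
$V$. Hence $\Delta^*$ spans $V$. In particular it is a root set, and the
series in \eqref{main} converge absolutely. All signs in \eqref{main} are
$+1$, and $w^{-1}\bk=\bk$. The reflection in $\alpha$ moves $\by\in P^\vee$ by
$-\ip{\alpha}{\by}\alpha^\vee\in Q^\vee$, so $w^{-1}\by\equiv\by$ modulo
$Q^\vee$. Thus each of the $|W|$ terms on the left-hand side of \eqref{main}
equals $\zeta_r(\bk,\by;\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-diff}]
Like its Laurent coefficients, $F_{\Delta^*}(\bt,\cdot)$ is tame, which gives
the limit formula. Its Fourier coefficients \eqref{Fourier} do not involve the
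numbering of $A$. By Lemma \ref{L-unique}, neither does the function.

For the first assertion it suffices to show that
$\fD_{\nu,m}F_{\Delta^*}=F_{\Delta^*\setminus\{\nu\}}$ off $\fH$, where
$\nu\in\Delta^*$ is appended to $A$ as its last element. Let $\bV\in\sV_A$.
Off $\fH$, the operator $\partial_{\nu^\vee}$ multiplies $E_\bV$ by
$h=\sum_{\beta\in\bV\setminus A}t_\beta\ip{\nu^\vee}{\mu^\bV_\beta}$. If
$\nu\in\bV$, then $h=t_\nu$, and $\fD_{\nu,m}$ simply puts $t_\nu=0$ in
$C_\bV E_\bV$. If $\nu\in\spn(\bV\cap A)$, then $h=0$ and the term disappears.
In the remaining case $h\neq0$, and $t_\nu$ occurs only in the factor
$t_\nu/(t_\nu-h)$ of $C_\bV$. This factor is replaced by the coefficient of
$t_\nu^m$ in $h^mt_\nu/(t_\nu-h)$, which is $-1$. The resulting terms are
exactly those of $F_{\Delta^*\setminus\{\nu\}}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBDKV}
V. Baldoni, N. Berline, J. A. De Loera, M. K\"oppe and M. Vergne,
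Intermediate sums on polyhedra II: bidegree and Poisson formula,
arXiv:1404.0065.

\bibitem{BoV}
A. Boysal and M. Vergne, Multiple Bernoulli series, an Euler-MacLaurin
formula, and wall crossings, Ann. Inst. Fourier (Grenoble) {\bf 62} (2012),
821--858; arXiv:1008.0263.

\bibitem{BrV}
M. Brion and M. Vergne, Arrangement of hyperplanes II: the Szenes formula and
Eisenstein series, Duke Math. J. {\bf 103} (2000), 279--302;
arXiv:math/9903180.

\bibitem{CY}
K. C. Chung and T. H. Yao, On lattices admitting unique Lagrange
interpolations, SIAM J. Numer. Anal. {\bf 14} (1977), 735--743.

\bibitem{DR}
N. Dyn and A. Ron, Local approximation by certain spaces of exponential
polynomials, approximation order of exponential box splines, and related
interpolation problems, Trans. Amer. Math. Soc. {\bf 319} (1990), 381--403.

\bibitem{Hoff}
M. E. Hoffman, Multiple harmonic series, Pacific J. Math. {\bf 152} (1992),
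275--290.

\bibitem{Hum}
J. E. Humphreys, \emph{Introduction to Lie Algebras and Representation
Theory}, Graduate Texts in Mathematics, Vol.~9, Springer-Verlag, 1972.

\bibitem{KM5}
Y. Komori, K. Matsumoto and H. Tsumura, On multiple Bernoulli polynomials and
multiple $L$-functions of root systems, Proc. London Math. Soc. {\bf 100}
(2010), 303--347.

\bibitem{KM3}
Y. Komori, K. Matsumoto and H. Tsumura, On Witten multiple zeta-functions
associated with semisimple Lie algebras III, in: Multiple Dirichlet Series,
$L$-functions and Automorphic Forms, Progr. Math. 300, Birkh\"auser, 2012,
pp.~223--286.

\bibitem{KMT}
Y. Komori, K. Matsumoto and H. Tsumura, A study on multiple zeta values from
the viewpoint of zeta-functions of root systems, Funct. Approx. Comment. Math.
{\bf 51} (2014), no.~1; arXiv:1205.0182. (Statements are cited by their
numbers in the arXiv version.)

\bibitem{KMT-Lat}
Y. Komori, K. Matsumoto and H. Tsumura, Lattice sums of hyperplane
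arrangements, arXiv:1408.1801.

\bibitem{Sz}
A. Szenes, Iterated residues and multiple Bernoulli polynomials, Internat.
Math. Res. Notices (1998), no.~18, 937--956; arXiv:hep-th/9707114.

\bibitem{Wi}
E. Witten, On quantum gauge theories in two dimensions, Commun. Math. Phys.
{\bf 141} (1991), 153--209.

\bibitem{Za}
D. Zagier, Values of zeta functions and their applications, in: First European
Congress of Mathematics, Vol.~II, Progr. Math. 120, Birkh\"auser, 1994,
pp.~497--512.

\end{thebibliography}
\end{document}
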